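# Resolving the Operator Degeneracies of Charged Lepton Flavor Violating Decays with One Photon

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine exactly what momentum distributions can reveal about the four-lepton operators of dimension 6 and 7 that mediate charged lepton flavor violating (CLFV) decays. All coefficients may be present at once, with arbitrary phases. At tree level and for massless daughters, the polarized three body decay measures only 13 of the 42 real bilinears of the 18 coefficients. We derive the helicity amplitudes for the same decay with one hard photon and show that its distribution measures 39. These fix every coefficient up to one unobservable phase per helicity configuration, apart from a twofold ambiguity on an explicit tuned set. That set is empty for $\mu\to\bar eee$ and $\tau\to\bar\mu\mu\mu$. In particular, the scalar and vector operators in $\mu\to\bar eee$, for which a final state spin measurement has been considered necessary, differ in a simple function of the momenta. Separating them takes about $2.8\times10^4$ decays and no beam polarization. We also reduce the number of events needed to separate the operator families of the three body decay, from $654/P^2$ to $12/P^2$ for distinguishable daughters and from $73/P^2$ to $38/P^2$ for indistinguishable ones, where $P$ is the polarization.

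## 1 Introduction

If Mu3e or Belle II observes a lepton decaying to three charged leptons, the next task will be to identify the interaction responsible. For dimension 6 operators, the Dalitz plot and the polarization asymmetries have been studied for a long time [1–4] and remain the standard tools [5].

Chang and Driscoll [6] constructed the contact operators to all dimensions and argued from unitarity and LEP data that dimensions 6 and 7 are the relevant ones. Taking one operator at a time, they sorted these into families with identical distributions and estimated the number of events needed to separate the families. Several families contain two operators, and interference between the two dimensions was not included.

The best known of these degeneracies is between a scalar and a vector operator in $\mu\to\bar eee$. Bolton and Petcov [7] and Ardu, Davidson and Lavignac [8] point to the helicities of the outgoing leptons as the way to break it. Final state polarization was studied earlier in [9].

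In this paper we show that a photon can replace the helicity measurement. The idea has a precedent in ordinary muon and tau decay, where the radiative mode gives the Michel parameters $\bar\eta$ and $\xi\kappa$, which are related to the polarization of the daughter [10]. To our knowledge it has not been applied to CLFV decays. We consider

$$\ell(p)\to\bar\ell_1(p_1)\,\ell_2(p_2)\,\ell_3(p_3)\qquad\text{and}\qquad \ell(p)\to\bar\ell_1(p_1)\,\ell_2(p_2)\,\ell_3(p_3)\,\gamma(k),$$

with all contact operators of dimension 6 and 7. As in [6], we work at tree level and omit the photon dipole. We neglect the daughter masses.

In section 2 we put the amplitudes in a common form. Section 3 finds all degeneracies of the three body decay, and section 4 shows that the radiative decay removes them. Section 5 gives event counts, and section 6 concludes. Appendix A proves the main linear independence statement, and Appendix B contains the phase space integrals.

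## 2 Decay Amplitudes

We set the parent mass $M=1$. Throughout, $(m,n,l)$ is a cyclic permutation of $(1,2,3)$. Our spinor brackets obey $[ij]=\langle ij\rangle^*$, and we define

$$\sigma_m=\langle nl\rangle,\qquad s_m=|\sigma_m|^2=2p_n\cdot p_l .$$

The parent spinor $|\mathbf p]$ carries a spin index [11], so each amplitude is a doublet.

### 2.1 Distinguishable Final States

There are eight daughter helicity configurations, which we call sectors. Different sectors do not interfere. In sector 0 all three helicities are negative, and in sector $h=1,2,3$ only that of daughter $h$ is negative. The amplitudes are

$$\mathcal A_0=\sum_m c^{(0)}_m\,\sigma_n\sigma_l\,[m\mathbf p],\qquad 
\mathcal A_h=\frac{\bar\sigma_h}{\sigma_h}\sum_{m\ne h}c^{(h)}_m\,\sigma_n\sigma_l\,[m\mathbf p], \tag{1}$$

with $c^{(h)}_h=0$. Term $m$ comes from an operator with one derivative on daughter $m$. The dimension 6 operators are the combinations with $\sum_mc_m=0$, because the Dirac equation gives $\langle m\mathbf p\rangle\propto\sum_j\langle mj\rangle[j\mathbf p]$.

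Up to normalization, the operators of [6] correspond to the following vectors $c$.

| Sector | Dimension 6 | Dimension 7 |
|---|---|---|
| 0 | $\tilde{\mathcal O}_1:(1,-1,0)$, $\ \tilde{\mathcal O}_9:(1,1,-2)$ | $\tilde{\mathcal O}_1:(1,0,0)$ |
| 1 | $\tilde{\mathcal O}_8:(0,1,-1)$ | $\tilde{\mathcal O}_8:(0,0,1)$ |
| 2 | $\tilde{\mathcal O}_7:(1,0,-1)$ | $\tilde{\mathcal O}_6:(0,0,1)$ |
| 3 | $\tilde{\mathcal O}_2:(1,-1,0)$ | $\tilde{\mathcal O}_2:(1,0,0)$ |

The other nine operators follow from $P_L\leftrightarrow P_R$ and fill the four mirror sectors. We write their amplitudes by exchanging angle and square brackets in Eq. (1), with coefficients $\bar c'^{(h)}_m$. Every rate is then linear in the matrices

$$C^{(h)}_{ij}=c^{(h)}_i\bar c^{(h)}_j,\qquad C'^{(h)}_{ij}=c'^{(h)}_i\bar c'^{(h)}_j ,$$

which contain $2(9+3\cdot4)=42$ real bilinears.

The rate is described by the $2\times2$ matrix $\rho=\sum\mathcal A\mathcal A^\dagger$. Its trace gives the unpolarized distribution. Its traceless part gives the spin dependence, which is measurable for any known $P\neq0$.

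A mirror amplitude is the spin-flipped conjugate $\epsilon\mathcal A^*$ of Eq. (1) evaluated on $c'$, and so contributes $\mathcal A^\dagger\mathcal A-\mathcal A\mathcal A^\dagger$. Thus **the trace depends only on $C+C'$, and the traceless part only on $C-C'$.** The same is true with a photon, whose helicity is reversed in the mirror amplitude.

### 2.2 Indistinguishable Final States

If daughters 2 and 3 are identical, antisymmetry requires

$$c^{(0)}\propto(0,1,-1),\qquad c^{(1)}\propto(0,1,-1),\qquad c^{(2)}=-(c^{(3)}_1,0,c^{(3)}_2), \tag{2}$$

and likewise for $c'$. This leaves eight coefficients and 12 real bilinears. The vectors $c^{(0)}$ and $c^{(1)}$ are the scalar and vector operators of [6],

$$\mathcal O_1^{(6)}=(\bar fP_Rf')(\bar fP_RF),\qquad \mathcal O_6^{(6)}=(\bar f\gamma^\alpha P_Rf')(\bar f\gamma_\alpha P_RF).$$

## 3 Polarized Three Body Decay Rates

The amplitudes in Eq. (1) differ only by a phase. They therefore enter $\rho$ only through $G=\sum_hC^{(h)}$, as

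$$s_1s_2s_3\sum_{ij}G_{ij}\,\chi_i\chi_j^\dagger,\qquad \chi_i=\frac{[i\mathbf p]}{\sigma_i}.$$

Summing over the parent spin with $p=\sum_jp_j$ gives $\chi_j^\dagger\chi_i=\delta_{ij}/s_i-1$. Define $G'$ in the same way, and let $S=G+G'$ and $D=G-G'$.

**Result 1.** *The polarized three body distribution determines exactly 13 real numbers: $S_{11}$, $S_{22}$, $S_{33}$, $\sum_{ij}S_{ij}$ and the Hermitian matrix $D$. For identical daughters this reduces to 8.*

To show this, we first take the trace,

$$\operatorname{tr}\rho=\sum_mS_{mm}\,s_ns_l-s_1s_2s_3\sum_{ij}S_{ij}. \tag{3}$$

The four polynomials appearing here are independent on the Dalitz plane $s_1+s_2+s_3=1$.

Next suppose that some Hermitian $D$ gives no traceless part. Its matrix element between the orthogonal doublets $\chi_1-\chi_2$ and $\chi_3$ then vanishes:

$$\sum_j\Big(\frac{D_{1j}}{s_1}-\frac{D_{2j}}{s_2}\Big)\Big(\frac{\delta_{j3}}{s_3}-1\Big)=0 .$$

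The pole at $s_3=0$ requires $D_{13}=D_{23}=0$, and permuting labels gives $D_{12}=0$. What remains is $D_{11}/s_1=D_{22}/s_2$ and its permutations, so $D=0$. The traceless part therefore determines $D$. Under Eq. (2), $D$ has five independent real entries and Eq. (3) has three terms, which completes the count.

Two operators with the same vector $c$ in different sectors are thus degenerate. This accounts for the families of [6], and shows that general superpositions have many more degeneracies.

Daughter masses do not separate $\mathcal O_1^{(6)}$ from $\mathcal O_6^{(6)}$. After a Fierz transformation, each amplitude is a common factor times a scalar bilinear of the identical pair. The spin sum of that bilinear is $2p_2\cdot p_3$ for either chirality.

## 4 Polarized Radiative Decay Rates

### 4.1 Helicity Amplitudes

Four-lepton operators containing $F_{\mu\nu}$ start at dimension 8. The integrations by parts and equations of motion behind Eq. (1) also hold with covariant derivatives. The radiative decay therefore involves no new coefficients.

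We use light-front variables [12] adapted to the photon. Let $a_i=2p_i\cdot k$ and $a=\sum_ia_i=2p\cdot k$, and choose

$$|k\rangle=|k]=(0,1),\qquad |i\rangle=\sqrt{a_i}\,(1,z_i),\qquad |i]=\sqrt{a_i}\,(1,\bar z_i).$$

A Lorentz transformation preserving $k$ shifts all the $z_i$ equally, so we may impose $\sum_ia_iz_i=0$. As a matrix, the parent momentum is then

$$p=\operatorname{diag}(a,b),\qquad b=1+K,\qquad K=\sum_ia_i|z_i|^2,\qquad ab=M^2 .$$

We keep track of the parent spin by writing $|\mathbf p]=(1,w)$, with $w$ a formal variable. An amplitude $X=X_a-wX_b$ takes the values $\sqrt a\,X_a$ and $-\sqrt b\,X_b$ on the two spin states along the photon direction. The spin sum is the inner product

$$\langle X,Y\rangle=a\bar X_aY_a+b\bar X_bY_b .$$

Let $t_m=z_n-z_l$ and $y_m=\bar z_m-w$. After removing a factor $\sqrt{a_1a_2a_3}$, Eq. (1) becomes

$$A_0=\sum_mc_ma_m\,t_nt_l\,y_m,\qquad A_3=\bar t_3\,(c_1a_1t_2y_1+c_2a_2t_1y_2),$$

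with $A_1$ and $A_2$ given by cyclic permutation. The charges are $(Q_1,Q_2,Q_3)=(1,-1,-1)$, with total $Q=-1$. We define

$$q_i=\frac{Q_i}{a_i},\qquad \kappa_i=q_i-\frac Qa,\qquad \tau_m=q_n-q_l,\qquad \mathcal E=\sum_ia_i\kappa_iz_i .$$

For positive helicity, take the polarization vector $\sqrt2\,\varepsilon$, where $\varepsilon=-|o\rangle|k]$ and $|o\rangle=(1,0)$. It satisfies

$$\varepsilon\cdot p=0,\qquad 2\varepsilon\cdot p_i=a_iz_i,\qquad z_ik-\varepsilon=\partial_{\bar z_i}p_i/a_i .$$

There are three kinds of contribution.

1. Emission from a daughter without the derivative replaces its spinor $\psi_i$ by
$$Q_i\psi_i\,\frac{2\varepsilon\cdot p_i+\not\varepsilon\not k}{a_i}=Q_i\Big(z_i+\frac{\partial_{\bar z_i}}{a_i}\Big)\psi_i .$$

2. For the daughter with the derivative, the momentum at the vertex becomes $p_i+k$, and the covariant derivative adds $-Q_i\varepsilon$. Together these give
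$$\psi_ip_i\to Q_i\Big(z_i+\frac{\partial_{\bar z_i}}{a_i}\Big)(\psi_ip_i)+q_i(\partial_{\bar z_i}\psi_i)\,k .$$
The last term contributes $Q_i/a_i^2$ times the coefficient of $\bar z_i^2z_i$ in $A_h$.

3. Emission from the parent is the crossed version of the first case. It acts on $A_h$ as $(Q/a)\partial_w=-(Q/a)\sum_i\partial_{\bar z_i}$.

For negative helicity the roles of $z$ and $\bar z$ are exchanged. The parent does not contribute, and $\sum_i\partial_{z_i}A_h=0$ lets us again replace $q_i$ by $\kappa_i$. The amplitudes are therefore $\sqrt2\,e\sqrt{a_1a_2a_3}\,A_h^\pm$, with

$$A_h^+=(\mathcal E+\bar\nabla)A_h+(1-\delta_{h0})R,\qquad A_h^-=(\bar{\mathcal E}+\nabla)A_h+\delta_{h0}R, \tag{4}$$

$$\nabla=\sum_i\kappa_i\partial_{z_i},\qquad \bar\nabla=\sum_i\kappa_i\partial_{\bar z_i},\qquad R=-\sum_iq_ic_i .$$

Derivatives are taken before imposing $\sum_i a_iz_i=0$. Equation (4) holds at any photon energy. The terms without $R$ have the form of Low's theorem [13], and the $\kappa_i$ are the combinations that control radiation zeros [14].

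### 4.2 Determining the Coefficients

**Result 2.** *Two sets of matrices $C,C'$ give the same polarized radiative distribution, on any open region of phase space, if and only if they differ by*

$$\Delta C^{(0)}_{nl}=\Delta C'^{(0)}_{nl}=\Delta C^{(m)}_{nl}=\Delta C'^{(m)}_{nl}=i\delta_m,\qquad m=1,2,3, \tag{5}$$

*with real $\delta_m$ and all diagonal entries equal. The distribution thus determines 39 of the 42 bilinears. For identical daughters it determines all 12.*

The proof is in Appendix A. Any open region suffices, so soft and collinear photons can be excluded. The statement for identical daughters follows because Eq. (2) makes $C^{(0)}$ real, which forces $\delta_m=0$.

The physical matrices have rank at most one, and this removes almost all of the remaining freedom.

**Result 3.** *The polarized radiative distribution determines all 18 coefficients up to one overall phase in each sector, unless both of the following hold:*

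- $\operatorname{Im}C^{(0)}=\operatorname{Im}C'^{(0)}\neq0$;
- $\operatorname{Im}C^{(m)}_{nl}=\operatorname{Im}C'^{(m)}_{nl}=\operatorname{Im}C^{(0)}_{nl}$ *for every $m$ with* $\operatorname{Im}C^{(0)}_{nl}\ne0$.

*In that case there are exactly two solutions, up to the same phases.*

To see this, write the vector of one sector as $c=u+iv$ with $u,v$ real. Result 2 fixes $\operatorname{Re}C=uu^T+vv^T$. This determines the real matrix $(u\ v)$ up to $O(2)$, and hence $c$ up to a phase and complex conjugation. A second solution therefore either keeps or reverses $\operatorname{Im}C$ in each sector.

If all $\delta_m$ vanish, nothing is reversed. Otherwise Eq. (5) shows that sector 0 and its mirror are both conjugated, so that

$$\delta_m=-2\operatorname{Im}C^{(0)}_{nl}=-2\operatorname{Im}C'^{(0)}_{nl}.$$

Sector $m$ and its mirror must then be conjugated, with this same imaginary part, whenever $\delta_m\neq0$. They must be unchanged whenever $\delta_m=0$. These are the stated conditions, and they specify the second solution uniquely. Conversely, when they hold, this conjugation is a shift of the form (5).

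The exception cannot occur for identical daughters or with CP conservation, since $C^{(0)}$ is then real. It also cannot occur if the operators of [6] are present at only one of the two dimensions, since $C^{(1)},C^{(2)},C^{(3)}$ are then real. In particular, **no two operators of [6] remain degenerate.** The sector phases cancel from every rate summed over daughter helicities, so outside the exceptional set the result cannot be improved.

## 5 Quantifying the Distinguishability of EFT Operators

To compare with [6], we use the same figure of merit. For an observable $O$, a separation of $1.64\sigma$ between two hypotheses takes

$$\hat N=1.64^2\,\frac{\operatorname{Var}O}{(\Delta\langle O\rangle)^2}$$

events. We take the larger of the two variances. Like the estimates of [6], this is a Gaussian criterion with no backgrounds or detector effects.

### 5.1 Three Body Decays to Distinguishable Final States

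Let $\vec x_m=2\vec p_m$, so that $x_m=|\vec x_m|=1-s_m$. Let $Y_m$ be the component of $\vec x_m$ along the polarization axis. Single operators fall into twelve families, given by the densities below with either sign. Each density is normalized against the uniform measure on the Dalitz plot and the orientation.

| Family | Density | $\lvert\langle Y_m\rangle\rvert/P$ | $\langle s_m\rangle$ | $\operatorname{Var}s_m$ | $\langle x_m^2\rangle$ | $\langle x_n^2\rangle=\langle x_l^2\rangle$ |
|---|---|---|---|---|---|---|
| $\mathsf A_m$ (scalar, vector) | $6s_m(x_m\pm PY_m)$ | $1/5$ | $2/5$ | $1/25$ | $2/5$ | $8/15$ |
| $\mathsf T$ (tensor, $m=3$) | $(2\mathsf A_1+2\mathsf A_2-\mathsf A_3)/3$ | $1/5$ | $4/15$ | $1/25$ | $26/45$ | $4/9$ |
| $\mathsf B_m$ (dimension 7, $m=1,3$) | $15s_ns_l(x_m\pm PY_m)$ | $5/18$ | $1/6$ | $5/252$ | $5/7$ | $8/21$ |

In every case $\langle Y_n\rangle=\langle Y_l\rangle=-\langle Y_m\rangle/2$ and $\langle Y_j^2\rangle=\langle x_j^2\rangle/3$. We label each family by its index $m$ and the sign of $\langle Y_m\rangle$. The following choices of observable cover all pairs.

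| Pair | Observable | Smallest gap | Variance bound | $\hat N$ at most |
|---|---|---|---|---|
| same index, same sign | $s_m$ | $1/10$ | $1/25$ | $11$ |
| same index, opposite sign | $Y_m$ | $2P/5$ | $5/21$ | $4.1/P^2$ |
| indices $m,n$, same sign | $Y_m$ | $3P/10$ | $5/21$ | $7.2/P^2$ |
| indices $m,n$, opposite sign | $Y_l$ | $P/5$ | $8/45$ | $12/P^2$ |

Any two families are therefore separated with

$$\hat N\le12/P^2 .$$

At $P=0.7$ this is 25 events, compared with 1330 from the single angle used in [6]. That paper also quotes between $2/P^2$ and $41/P^2$ events, assuming that the Dalitz plot has already narrowed the choice. Our bound needs no such assumption.

### 5.2 Three Body Decays to Indistinguishable Final States

The six families are $\mathsf A_1$, $\bar{\mathsf A}=(\mathsf A_2+\mathsf A_3)/2$ and $\bar{\mathsf B}=(\mathsf B_2+\mathsf B_3)/2$, each with two signs. They have $|\langle Y_1\rangle|/P=\frac15,\frac1{10},\frac5{36}$ and $\langle s_1\rangle=\frac25,\frac3{10},\frac5{12}$. In all of them $\langle Y_1^2\rangle\le\frac8{45}$ and $\operatorname{Var}s_1\le\frac{13}{300}$.

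Hence $Y_1$ or $s_1$ gives $\hat N\le12/P^2$ for every pair except $\mathsf A_1$ and $\bar{\mathsf B}$ with the same sign of $\langle Y_1\rangle$. For this pair we take $O$ to be the component along the polarization axis of

$$\vec d=-\big(\vec x_1+\tfrac54\vec g\big)/x_1,\qquad \vec g=s_3\vec x_2+s_2\vec x_3 .$$

The spin dependent parts of the two densities differ by $\pm6s_1x_1PO$. With $g_0=s_3x_2+s_2x_3$, one has

$$|\vec g|^2=g_0^2-4s_1s_2s_3,\qquad \vec g\cdot\vec x_1=g_0x_1-2s_2^2-2s_3^2 .$$

After division by $x_1^2$, these average to $29/75$ and $-8/15$ with weight $6s_1x_1$. Thus $\langle|\vec d|^2\rangle=13/48$, and the gap is $13P/144$. The second moment of $O$ is $13/144$ for $\mathsf A_1$. It is at most $5/4$ times this for $\bar{\mathsf B}$, because $g_0\le x_1$. We obtain

$$\hat N\le37.3/P^2 .$$

This is about 46 events at $P=0.9$ and 76 at $P=0.7$, compared with 90 and 150 in [6].

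### 5.3 Separating the Scalar and Vector Operators

Normalize $\mathcal O_1^{(6)}$ and $\mathcal O_6^{(6)}$ so that the spin-summed three body squared amplitude is $s_1x_1$. Write the radiative ones as $2e^2\hat W_S$ and $2e^2\hat W_V$. Equation (4) gives

$$\hat W_S-\hat W_V=2\,\frac{a_2-a_3}{a_2a_3}\Big(\frac1{a_1}+\frac1a\Big)\Theta, \tag{6}$$

$$\Theta=\tfrac12\big[(a_2+a_3)(a_2s_2-a_3s_3)-(a_2-a_3)\,a_1s_1\big].$$

This difference comes from interference between the magnetic emission of the identical pair and that of the other two leptons. It is present without polarization.

We choose the observable $O=(a_2-a_3)\Theta$. It is symmetric in the identical daughters, and its product with Eq. (6) is never negative. It also vanishes when the photon is soft or collinear to a daughter, so its moments need no cuts and contain no mass logarithms. Assigning $O=0$ to events without a photon, Appendix B gives

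$$\langle O\rangle_S-\langle O\rangle_V=\frac{1}{4410}\,\frac\alpha\pi,\qquad \langle O^2\rangle_{S,V}=1.229\times10^{-6}\,\frac\alpha\pi , \tag{7}$$

at leading order in $\alpha$. The squared means are of higher order, so

$$\hat N\simeq2.8\times10^4 .$$

Here $\hat N$ counts all CLFV decays, with or without a photon. The same number applies to the mirror pair $\mathcal O_2^{(6)},\mathcal O_3^{(6)}$.

At the present limit $\mathrm{BR}(\mu\to\bar eee)=10^{-12}$, this corresponds to about $3\times10^{16}$ muon decays with full acceptance, including for the photon. That is well above the roughly $10^3$ signal events estimated for Mu3e in [6], so this measurement would need a follow-up experiment.

## 6 Conclusion

We have solved the operator identification problem for four-lepton contact interactions through dimension 7, at tree level with massless daughters. The three body decay measures 13 combinations of the coefficients. The radiative decay measures 39, and these fix the coefficients up to sector phases and one explicit twofold ambiguity. For identical daughters the ambiguity is absent, so no final state spin measurement is needed to determine the size of any coefficient.

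The two parts of the analysis apply at different stages. The three body observables of section 5 separate all operator families with a few tens of events. The photon removes the degeneracies within the families, but the scalar and vector example shows that this takes a much larger sample. Natural next steps are to include the dipole operators, the muon mass in tau decays, and realistic photon detection.

## Appendix A: Proof of Result 2

By section 2.1, the shifts of $C+C'$ and $C-C'$ can be treated separately. Define

$$W^\pm=\sum\big(a|X_a|^2\pm b|X_b|^2\big),\qquad W^\perp=\sum X_b\bar X_a ,$$

where $X$ runs over the eight amplitudes $A_h^\pm$. In these expressions we replace $c_i\bar c_j$ by a Hermitian shift, which we again call $C_{ij}$. A shift of the sum is invisible if and only if $W^+=0$. A shift of the difference is invisible if and only if $W^-=W^\perp=0$.

With $b=1+K$, these functions are rational in $a_i$ and polynomial in $z,\bar z$. They are homogeneous under $a_i\to\lambda a_i$, $z_i\to z_i/\sqrt\lambda$, which rescales $ab$. If they vanish on an open part of the physical surface $ab=1$, they therefore vanish identically, and do so at each degree in $z,\bar z$.

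We write $u\cdot v=\operatorname{Re}(u\bar v)$ and use the identities

$$az_m=a_nt_l-a_lt_n,\qquad a\kappa_m=a_n\tau_l-a_l\tau_n. \tag{8}$$

The quantities $\omega=\tau_lt_n-\tau_nt_l$ and $\Omega=\operatorname{Im}(t_m\bar t_n)$ do not depend on $m$.

The component $X_a$ has terms of degree 0, 2 and 4, and its degree 0 term is $R$ or zero. The component $X_b$ has terms of degree 1 and 3. Its degree 1 terms are

$$\begin{aligned}A_0^+&:\ 0, & A_0^-&:\ \sum_mc_ma_m(\tau_nt_l+\tau_lt_n),\\ A_3^+&:\ \tau_3(c_1a_1t_2+c_2a_2t_1), & A_3^-&:\ \bar t_3(c_1a_1\tau_2+c_2a_2\tau_1).\end{aligned} \tag{9}$$

### A.1 Diagonal entries

Consider the degree 2 part of $W^\pm$ as $a_1\to\infty$ at fixed $t_m,a_2,a_3$. By Eq. (8), the terms containing $R$ grow at most like $a_1$. By Eq. (9), the coefficient of $\pm a_1^2$ is

$$C^{(0)}_{11}|q_3t_3-q_2t_2|^2+\big(C^{(2)}_{11}+C^{(3)}_{11}\big)\big(q_2^2|t_2|^2+q_3^2|t_3|^2\big).$$

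This must vanish, and so must its cyclic permutations. For both the sum and the difference we conclude that

$$C^{(0)}_{mm}=0,\qquad C^{(l)}_{mm}=-C^{(n)}_{mm}\equiv\nu_m .$$

For $c=(1,0,0)$ in sector 3, the degree 2 term of $X_a$ in $A_3^+$ is $a_1(\tau_3t_2\bar z_1+\kappa_1\bar t_3t_2)$, and $R=-q_1$. Sector 2 follows from $2\leftrightarrow3$, and the $|X_b|^2$ terms cancel between the two. The total contribution of the $\nu_m$ at degree 2 is thus

$$-2a\sum_m\nu_mQ_m\;\omega\cdot z_m . \tag{10}$$

If Eq. (10) vanishes identically, then $\nu_m=0$. Indeed, taking real $z_m$ shows that the vector $(\nu_mQ_m)$ is proportional to $(a_m)$ for every choice of the $a_m$.

### A.2 The difference $C-C'$

At degree 1, $W^\perp$ is the sum of $\bar R$ times the corresponding entry of Eq. (9). As $a_1\to\infty$, the coefficient of $a_1$ is

$$-\sum_{j=2,3}q_j\Big[\big(C^{(0)}+C^{(2)}\big)_{1j}\,q_3t_3-\big(C^{(0)}+C^{(3)}\big)_{1j}\,q_2t_2\Big].$$

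All four matrix entries must vanish. Since $C^{(2)}_{12}=C^{(3)}_{13}=0$ by definition, this and its permutations remove every off-diagonal entry. Equation (10) then gives $\nu_m=0$. The difference is completely determined.

### A.3 The sum $C+C'$

At degree 0, $W^+=a\sum_{h,i,j}C^{(h)}_{ij}q_iq_j$, so $\operatorname{Re}\sum_hC^{(h)}=0$. We may therefore write

$$C^{(0)}_{nl}=\gamma_m+i\delta_m,\qquad C^{(m)}_{nl}=-\gamma_m+i\delta_m ,$$

with $\gamma_m$ complex and $\delta_m$ real.

To treat $m=3$, put the same vector $(c_1,c_2,0)$ in sectors 0 and 3, and define

$$F=c_1a_1t_2y_1+c_2a_2t_1y_2,\qquad U=\tau_3F+R,\qquad F^+=(\mathcal E+\bar\nabla)F,\qquad F^-=(\bar{\mathcal E}+\nabla)F .$$

Then $(A_0^+,A_0^-)=(t_3F^+,\,t_3F^-+U)$ and $(A_3^+,A_3^-)=(\bar t_3F^++U,\,\bar t_3F^-)$. With $J=t_3F^-+\bar t_3F^+$, the sum and difference of the two sectors' contributions to $W^+$ are

$$\Sigma=2|t_3|^2\big(\|F^+\|^2+\|F^-\|^2\big)+2\|U\|^2+2\operatorname{Re}\langle U,J\rangle,$$

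$$\mathcal D=2\operatorname{Re}\langle U,\,t_3F^--\bar t_3F^+\rangle .$$

The parameter $\delta_3$ enters through $\Sigma$, and $\gamma_3$ through $\mathcal D$.

**The $\delta_m$ are invisible.** We show that the Hermitian form $\Sigma$ is real in a real basis. For the dimension 6 vector $(c_1,c_2)=(1,-1)$ one has $F=-K-az_3w$, which gives

$$F_6^+=\mathcal E\Phi,\qquad F_6^-=\bar{\mathcal E}\Phi-a\kappa_3w,\qquad U_6=\tau_3\Phi,\qquad \Phi=-b-az_3w. \tag{11}$$

Here $\Phi\propto\langle3\mathbf p\rangle$, so these are the amplitudes obtained directly from the operator without a derivative. This checks Eq. (4), including $R$.

For the second basis vector take $(1/a_1,0)$. Then

$$F=t_2y_1,\qquad F^+=\mathcal EF+\kappa_1t_2,\qquad F^-=\bar{\mathcal E}F+\tau_2y_1,\qquad U=\tau_3F-q_1/a_1 .$$

For any $X$ we have $\langle\Phi,X\rangle=-ab\,X|_{w=\bar z_3}$ and $\langle-w,X\rangle=bX_b$. Also $F|_{w=\bar z_3}=-|t_2|^2$ is real. It follows that

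$$\operatorname{Im}\langle F_6^\pm,F^\pm\rangle=\mp ab\,\kappa_1\operatorname{Im}(\bar{\mathcal E}t_2),\qquad \operatorname{Im}\langle U_6,U\rangle=0,$$

$$\operatorname{Im}\langle U_6,J\rangle=-\operatorname{Im}\langle J_6,U\rangle=-ab\,\tau_3\kappa_3\Omega .$$

These cancel in $\Sigma$, so $\delta_3$ drops out. This proves the "if" part of Result 2.

**The $\gamma_m$ vanish.** Write the cross term of $\mathcal D$ as $2\operatorname{Re}(c_1\bar c_2Z_3)$, so that $\gamma_3$ contributes $2\operatorname{Re}(\gamma_3Z_3)$ to $W^+$. We have

$$t_3F^--\bar t_3F^+=-2ia_3\kappa_3\Omega\,F+N,$$

$$N=c_1a_1(\tau_2t_3y_1-\kappa_1\bar t_3t_2)+c_2a_2(\tau_1t_3y_2-\kappa_2\bar t_3t_1).$$

The degree 2 part of $\mathcal D$ is $2\operatorname{Re}(a\bar RN_a+\tau_3\bar F_bN_b)$. Using Eq. (8), it gives

$$Z_3^{(2)}=a_1a_2\big[q_2\bar t_3\omega+q_1t_3\bar\omega+\tau_3(\tau_2t_3\bar t_1+\tau_1\bar t_3t_2)\big]+2i\Omega a_3(q_1a_2\tau_1-q_2a_1\tau_2).$$

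Its real and imaginary parts are

$$\operatorname{Re}Z_3^{(2)}=2\,t_3\cdot(Q_1a_2\tau_2t_1-Q_2a_1\tau_1t_2),\qquad \operatorname{Im}Z_3^{(2)}=2\Omega f_3,$$

where $f_3=a_3(q_1a_2\tau_1-q_2a_1\tau_2)-a_1a_2\tau_3^2$. Permuting cyclically and inserting the charges, we find

$$f_1=2+\frac{a_1}{a_2}+\frac{a_1}{a_3},\qquad f_2=-2-\frac{a_2}{a_1}-\frac{a_2+2a_1}{a_3},\qquad f_3=-2-\frac{a_3}{a_1}-\frac{a_3+2a_1}{a_2}.$$

These functions are linearly independent, and they multiply the only degree 2 terms that are odd under $z\to\bar z$. Hence $\operatorname{Im}\gamma_m=0$.

Next set $t_m=\tau_m$. Then $\omega=0$, so Eq. (10) drops out, and the degree 2 condition becomes

$$\tau_1\tau_2\tau_3\sum_m\gamma_m(Q_na_l-Q_la_n)=0 .$$

This requires $\gamma_m=gQ_m$ for some real $g$. The sum $\sum_mQ_m\operatorname{Re}Z_m^{(2)}$ cancels identically, so only Eq. (10) is left at degree 2, and $\nu_m=0$.

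It remains to show that $g=0$. For real $c$, the degree 4 part of $\mathcal D$ is

$$4a_3\kappa_3\Omega\,aR\operatorname{Im}F_a+2\tau_3\operatorname{Re}\sum_ia_i\,\overline{F|_{w=\bar z_i}}\;N|_{w=\bar z_i},$$

and $a\operatorname{Im}F_a=a_1a_2\Omega(c_1+c_2)$. With $T_m=|t_m|^2\,t_n\cdot t_l$, the cross term is

$$\operatorname{Re}Z_3^{(4)}=a_1a_2\Big\{\tau_3\big[(a_1\kappa_1-a_2\kappa_2)T_3+a_3\kappa_3(T_2-T_1)\big]-2\Omega^2a_3\kappa_3(q_1+q_2)\Big\}.$$

Take $a_i=1$ and let the $z_i$ form an equilateral triangle of unit side. Then $T_m=-\frac12$, $\Omega^2=\frac34$ and $\kappa=(\frac43,-\frac23,-\frac23)$, which gives $\operatorname{Re}Z^{(4)}=(4,-2,-2)$. Since $\sum_mQ_m\operatorname{Re}Z_m^{(4)}=8\ne0$, we have $g=0$. Only the $\delta_m$ survive, which proves Result 2.

## Appendix B: Moments of the Radiative Observable

Permute Eq. (11) so that the pair is $(2,3)$, and set $ab=1$. Then

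$$\hat W_V=a_1a_2a_3\Big\{\big(|t_1\mathcal E|^2+|\bar t_1\mathcal E+\tau_1|^2\big)\big(b+a|z_1|^2\big)+a\kappa_1|t_1|^2\big(2\,\mathcal E\cdot z_1+\kappa_1\big)\Big\},$$

$$\hat W_S-\hat W_V=2\tau_1\kappa_1\Theta,\qquad \Theta=a_1a_2a_3\,a\;t_1\cdot z_1 .$$

Equation (8), together with $a_1a_2a_3|t_m|^2=a_ms_m$, turns the second line into Eq. (6).

In this appendix a tilde denotes the complement, as in $\tilde x=1-x$. We parametrize phase space by four variables $x,\xi,\zeta,r\in[0,1]$,

$$(a_1,a_2,a_3)=x\,(\xi,\ \tilde\xi\zeta,\ \tilde\xi\tilde\zeta),\qquad K=\frac{\tilde x}{x},\qquad |t_1|^2=\frac{Kr}{x\tilde\xi\zeta\tilde\zeta},\qquad |z_1|^2=\frac{K\tilde r\tilde\xi}{x\xi},$$

and by the angle $\phi$ between $t_1$ and $z_1$. With $u=2\zeta-1$, one has $\mathcal E=(1+\xi)z_1/\tilde\xi+ut_1$.

The photon measure is $x\,dx/16\pi^2$, and the recoiling three body phase space scales as $\tilde x$. In light-front variables the latter is flat in the fractions $a_i/a$, and uniform on the three-sphere of fixed $K$. Since $s_1x_1$ averages to $1/6$ over the Dalitz plot,

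$$\frac{d\Gamma_\gamma}{\Gamma_{\text{3-body}}}=\frac{3\alpha}{\pi}\,\hat W\;x\tilde x\,dx\;2\tilde\xi\,d\xi\;d\zeta\,dr\,\frac{d\phi}{2\pi}.$$

In these variables,

$$O=x^3\tilde x\,\tilde\xi^3u\sqrt{\xi\zeta\tilde\zeta r\tilde r}\,\cos\phi,\qquad \hat W_S-\hat W_V=2\tilde x(1-\xi^2)\,u\sqrt{\frac{r\tilde r}{\xi\zeta\tilde\zeta}}\,\cos\phi .$$

The difference of the means is a product of elementary integrals,

$$\langle O\rangle_S-\langle O\rangle_V=\frac{3\alpha}\pi\cdot\frac1{280}\cdot\frac4{189}=\frac{\alpha}{4410\,\pi}.$$

Both squared amplitudes are linear in $\cos\phi$, so only their common $\phi$-independent part enters $\langle O^2\rangle$. With $x_1=\xi+\tilde\xi\tilde x\tilde r$, this part is

$$2K^2x_1r\tilde r\,\frac{(1+\xi)^2}{\xi}+x_1\frac{u^2}{\zeta\tilde\zeta}\big(1+2Kr+2K^2r^2\big)+\tilde x\tilde\xi r\,\frac{(1+\xi)^2}{\xi}\big(1+2K\tilde r\big).$$

Integrating its three terms over $\xi,\zeta,r,\phi$ gives $\langle O^2\rangle=\frac{3\alpha}{2\pi}(I_1+I_2+I_3)$, where

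$$I_1=\int_0^1dx\,x^7\tilde x^3\,\frac{K^2(20+67\tilde x)}{222750}=8.66\times10^{-8},$$

$$I_2=\int_0^1dx\,x^7\tilde x^3\Big[\frac{5+5K+3K^2}{27000}+\frac{\tilde x(5+4K+2K^2)}{13500}\Big]=4.342\times10^{-7},$$

$$I_3=\int_0^1dx\,x^7\tilde x^4\,\frac{67(5+4K)}{445500}=2.984\times10^{-7}.$$

Each is a sum of beta functions. Adding them gives Eq. (7).
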